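\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bg}{\boldsymbol{g}}
\newcommand{\Bh}{\boldsymbol{h}}
\newcommand{\Bk}{\boldsymbol{k}}
\newcommand{\Bb}{\boldsymbol{b}}
\newcommand{\Bd}{\boldsymbol{d}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bn}{\boldsymbol{n}}
\newcommand{\BD}{\boldsymbol{D}}
\newcommand{\Bt}{\boldsymbol{\tau}}
\newcommand{\Bs}{\boldsymbol{\sigma}}
\newcommand{\Bp}{\boldsymbol{\varphi}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcF}{\mathcal{F}}
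\newcommand{\mcT}{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Flows past obstacles with slip boundary conditions]
{Steady flows past axisymmetric obstacles with Navier slip boundary conditions at arbitrary Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier-Stokes system outside a three-dimensional axisymmetric obstacle on which the fluid slips. A solution with finite Dirichlet integral is shown to exist for every axial velocity at infinity, every nonnegative friction coefficient, and arbitrarily large axisymmetric boundary data without swirl. The only restriction is that the toroidal components of the obstacle, if there are any, emit no net flux. In particular, steady flow past a spherical bubble exists at every Reynolds number. The proof uses flux carriers adapted to slip walls, with the transition to the uniform stream placed far from the obstacle. The cost of this transition is controlled by a theorem of d'Alembert type for inviscid limits with vorticity.
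\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be the closure of a bounded open set with smooth boundary, and suppose that $\Omega=\R^3\setminus K$ is connected. A classical problem of hydrodynamics is to find a solution of the steady Navier-Stokes system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0&&\text{ in }\Omega,\\
&\Div\Bu=0&&\text{ in }\Omega,
\end{aligned}\right.
\end{equation}
which approaches a given uniform stream,
\begin{equation}\label{far}
\Bu\to\lambda\Be_3\quad\text{as }|x|\to\infty.
\end{equation}
The viscosity is one, so $|\lambda|$ plays the role of the Reynolds number.

When the velocity is prescribed on $\partial\Omega$, with zero flux through each component, Leray \cite{Le} constructed a solution with finite Dirichlet integral for every $\lambda$. Finn and Ladyzhenskaya showed that \eqref{far} holds uniformly, and Babenko \cite{Bab} found the asymptotic behavior for $\lambda\ne0$. An account is given in \cite[Chapter X]{Ga}. For axisymmetric domains and data, Korobkov, Pileckas, and Russo \cite{KPR} removed the restriction on the fluxes.

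On a gas bubble or a hydrophobic body the fluid slips, and the natural boundary conditions are those of Navier,
\begin{equation}\label{BC}
\Bu\cdot\Bn=a,\qquad [2\BD(\Bu)\Bn+\alpha\Bu]_{\rm tan}=\Bb\quad\text{on }\partial\Omega.
\end{equation}
Here $\BD(\Bu)$ is the symmetric part of $\nabla\Bu$, $\Bn$ is the unit normal pointing out of the fluid, and $\alpha\ge0$ is the friction coefficient. An impermeable obstacle at rest corresponds to $a=0$ and $\Bb=0$.

Much less is known under \eqref{BC}. Russo and Tartaglione \cite{RT} solved \eqref{NS}-\eqref{BC} when $a$ and $a-\lambda\Be_3\cdot\Bn$ are small, which means a small Reynolds number. The recent existence theorem of Ne\v{c}asov\'a, Roy, and Silvestre \cite{NRS} for self-propelled bodies with slip also requires small normal data. Hishida \cite{Hi} studied the Oseen linearization, and plane exterior domains were considered by Konieczny \cite{Ko}. We are not aware of an analogue of Leray's theorem for \eqref{NS}-\eqref{BC}, even when $K$ is a ball.

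The difficulty is already present for $a=0$. Suppose that one writes $\Bu=\Bg+\Bw$, where both fields are solenoidal and tangent to $\partial\Omega$, and $\Bg=\lambda\Be_3$ outside a ball $B$. If $\Bw$ is irrotational in $\Omega\cap B$, integration by parts gives
\[
\int_\Omega(\Bw\cdot\nabla\Bg)\cdot\Bw\,dx=\frac\lambda2\int_{\partial\Omega}|\Bw|^2n_3\,dS.
\]
The right side does not depend on $\Bg$. Hence no cutoff near the obstacle makes this term small.

For two-dimensional channels with full slip, Sha, Wang, and Xie \cite{SWX} overcame a related difficulty and solved the Leray problem for arbitrary flux; see also \cite{Mu1,LPY}. Their flux carrier has two features. It is concentrated at a wall, where the convective term involves only the normal velocity, so that Hardy's inequality still applies. It is also joined to the uniform flow only over a long distance, which costs little by the Poincar\'e inequality. We carry this idea to the exterior of an axisymmetric obstacle. A transition at distance $T$ now costs
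\begin{equation}\label{cost}
\frac CT\int_{T<|x|<2T}|\Bw|^2\,dx,
\end{equation}
and the Sobolev inequality bounds this only by $CT\|\nabla\Bw\|_{L^2}^2$. Our main task is to show that \eqref{cost} nevertheless tends to zero for those fields which could violate the a priori estimate.

We need two definitions to state the result. Cylindrical coordinates about the $x_3$-axis are denoted by $(r,\theta,z)$.

\begin{definition}
A set, function, or vector field is \emph{symmetric} if it is invariant under the rotations about the $x_3$-axis and the reflections in the planes containing this axis. A symmetric vector field thus has the form $u_r(r,z)\Be_r+u_z(r,z)\Be_3$.
\end{definition}

\begin{definition}
A solenoidal field $\Bu$ is a \emph{weak solution} of \eqref{NS}-\eqref{BC} if $\nabla\Bu\in L^2(\Omega)$, $\Bu-\lambda\Be_3\in L^6(\Omega)$, $\Bu\cdot\Bn=a$ on $\partial\Omega$, and
\begin{equation}\label{weak}
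\int 2\BD(\Bu):\BD(\Bp)+(\curl\Bu\times\Bu)\cdot\Bp\,dx=\int_{\partial\Omega}(\Bb-\alpha\Bu)\cdot\Bp\,dS
\end{equation}
for all solenoidal $\Bp\in C_c^\infty(\overline\Omega)$ tangent to $\partial\Omega$.
\end{definition}

Let $\Gamma_1,\dots,\Gamma_N$ be the components of $\partial\Omega$, and let $\mcF_j=\int_{\Gamma_j}a\,dS$. If $K$ is symmetric, each $\Gamma_j$ is either a topological sphere meeting the axis at two poles, or a torus disjoint from the axis.

\begin{theorem}\label{main}
Let $K$ be symmetric. Let the functions $\alpha\ge0$ and $a$ and the tangential field $\Bb$ be smooth and symmetric on $\partial\Omega$. Assume that $\mcF_j=0$ whenever $\Gamma_j$ does not meet the axis. Then for every $\lambda\in\R$, the problem \eqref{NS}-\eqref{BC} has a symmetric weak solution $\Bu$. This solution and its pressure belong to $C^\infty(\overline\Omega)$, and \eqref{far} holds uniformly.
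\end{theorem}

We add some comments on the statement and the proof.

\begin{remark}
There is no smallness assumption, and no relation is imposed between $\alpha$, $\lambda$, and the curvature of $\partial\Omega$. The theorem covers every impermeable body of revolution. For a ball and $\alpha=a=0$, $\Bb=0$, it gives steady flow past a bubble of fixed spherical shape at all Reynolds numbers.
\end{remark}

\begin{remark}
For $\lambda\neq0$, Babenko's theorem \cite{Bab,Ga} applies to any solution with finite Dirichlet integral satisfying \eqref{far}. Hence our solution obeys $\Bu-\lambda\Be_3=O(|x|^{-1})$.
\end{remark}

\begin{remark}
Symmetry is essential to the proof, and the problem for general obstacles is not settled here. The a priori bound is obtained by contradiction and is not explicit. We make no claim of uniqueness.
\end{remark}

\begin{remark}
Besides \cite{SWX}, we use several known ideas. The argument by contradiction is Leray's, and the study of its Euler limit through level sets of the stream function follows \cite{KPR}. The maximum principle for the vorticity divided by $r$ goes back to \cite{UY}, maximum principles for steady slip flows appear in \cite{Mu2}, and the passage to five dimensions is from \cite{Ni}. Proposition \ref{structure} rests on a form of the Prandtl-Batchelor law \cite{Bat} (see \cite{GXX} for recent results in the plane), and it concerns the analogue of a function introduced by Amick \cite{A2}. In Proposition \ref{decay}, the virial identity used for Beltrami flows in \cite{CC} is combined with an energy identity, in the spirit of \cite{We}. The resulting decay estimate is the main new point.
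\end{remark}

Section 2 fixes the notation and contains the auxiliary lemmas. The flux carriers are built in Section 3. In Section 4 we place the obstacle in a wide pipe with slip walls, and show that an unbounded sequence of solutions would produce an Euler flow. The decay of this flow is proved in Section 5. It leads to the a priori estimate and to Theorem \ref{main} in Section 6.

\section{Preliminaries}

Write $B_T=\{|x|<T\}$ and $\rho=|x|$. After scaling, we assume that $K\subset B_1$. The meridian section
\[
\Pi=\{(r,z):r>0,\ (r,0,z)\in\Omega\}
\]
is a connected Lipschitz domain, and symmetric functions are identified with functions on $\Pi$. One component of $\partial\Pi$ is unbounded. It consists of the part of the axis in $\overline\Omega$ and the arcs generating the spherical $\Gamma_j$. The other components are the closed curves generating the tori.

For an integer $R\ge4$, let $Z_R$ be the pipe $\{r<R\}$ with $z$ taken modulo $2R$, represented by $|z|\le R$. Put $\Omega_R=Z_R\setminus K$. Its boundary consists of $\partial\Omega$ and the wall $\{r=R\}$. Let $\mcV_R$ be the space of symmetric solenoidal fields $\Bw\in H^1(\Omega_R)$ which are tangent to $\partial\Omega_R$ and have zero flux through $\{z=R\}$.

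A smooth symmetric solenoidal field $\Bv$ with zero flux through every $\Gamma_j$ has a stream function $\psi=r^2q$, where $q$ is smooth and symmetric, such that
\begin{equation}\label{stream}
\Bv=\curl(rq\Be_\theta),\qquad v_r=-\frac{\partial_z\psi}r=-r\partial_zq,\qquad v_z=\frac{\partial_r\psi}{r}=2q+r\partial_rq.
\end{equation}
To see this, extend $\Bv$ to a smooth symmetric solenoidal field in $K$ and set $q=\int_0^1sv_z(sr,z)\,ds$. The vorticity is then given by
\begin{equation}\label{eta}
\curl\Bv=r\eta\Be_\theta,\qquad \eta=-\Big(\partial_r^2+\frac3r\partial_r+\partial_z^2\Big)q,\qquad \curl\Bv\times\Bv=\eta\nabla\psi.
\end{equation}
Putting $r=|y|$, we may regard smooth symmetric functions as smooth functions on the smooth domain
\[
\widehat\Omega=\{(y,z)\in\R^4\times\R:(|y|,0,z)\in\Omega\}.
\]
The operator in parentheses in \eqref{eta} then becomes the Laplacian of $\R^5$.

The first lemma is a Korn inequality which is uniform in the width of the pipe.

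\begin{lemma}\label{korn}
There is a constant $C$ independent of $R$ such that
\[
\|\Bw\|_{L^6(\Omega_R)}+\|\nabla\Bw\|_{L^2(\Omega_R)}\le C\|\BD(\Bw)\|_{L^2(\Omega_R)}\quad\text{for all }\Bw\in\mcV_R.
\]
\end{lemma}

\begin{proof}
The only symmetric rigid motions are the multiples of $\Be_3$. Hence Korn's inequality in $\Omega\cap B_1$ gives $c\in\R$ with $\|\Bw-c\Be_3\|_{H^1(\Omega\cap B_1)}\le C\|\BD(\Bw)\|_{L^2}$. Extend $\Bw-c\Be_3$ to $B_1$ by a bounded extension operator which preserves symmetry, and add $c\Be_3$. This yields a symmetric extension $\widetilde\Bw\in H^1(Z_R)$ of $\Bw$ with $\|\BD(\widetilde\Bw)\|_{L^2}\le C\|\BD(\Bw)\|_{L^2}$. The Korn and Sobolev inequalities in $\{r<R,\ |z|<R\}$ give $c'\in\R$ with
\[
\|\widetilde\Bw-c'\Be_3\|_{L^6(Z_R)}+\|\nabla\widetilde\Bw\|_{L^2(Z_R)}\le C\|\BD(\Bw)\|_{L^2},
\]
and $C$ is independent of $R$ by scaling. Since the flux vanishes, $w_z$ has mean zero over $\{|z|>R/2\}$. Therefore $|c'|R^{1/2}\le C\|\BD(\Bw)\|_{L^2}$, which bounds $\|c'\Be_3\|_{L^6(Z_R)}$.
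\end{proof}

In the next inequality the value of the constant matters. We write $v_\rho=\Bv\cdot x/|x|$.

\begin{lemma}\label{sphere}
If $\Bv$ is given by \eqref{stream} with $q\in C^1(\Omega)$, then for every $\rho>1$,
\[
\int_{\partial B_\rho}\frac{\psi^2}{r^2}\,dS\le\frac{\rho^2}2\int_{\partial B_\rho}v_\rho^2\,dS.
\]
\end{lemma}

\begin{proof}
On $\partial B_\rho$ write $\psi=y(s)$ with $s=z/\rho$. Then $y'=-\rho^2v_\rho$, $y=O(1-s^2)$, and $dS=2\pi\rho^2\,ds$. The assertion follows from the identity
\[
\int_{-1}^1(y')^2-\frac{2y^2}{1-s^2}\,ds=\int_{-1}^1\Big(y'+\frac{2sy}{1-s^2}\Big)^2ds.\qedhere
\]
\end{proof}

We also quote two facts on level sets. The first is the Sobolev version of Sard's theorem \cite{dP}. The second follows from the coincidence of components and quasi-components in compact Hausdorff spaces.

\begin{lemma}\label{level}
{\rm(i)} If $O\subset\R^2$ is open and $\psi\in W^{2,s}_{loc}(O)$ with $s>2$, then the critical values of $\psi$ form a null set.

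{\rm(ii)} If $Y$ is a compact component of a closed set $X\subset\R^2$, then every open neighborhood $O$ of $Y$ contains an open set $E\Subset O$ with $Y\subset E$ and $\partial E\cap X=\emptyset$.
\end{lemma}

\section{Flux carriers}

We use four smooth symmetric solenoidal fields. For $0<\varepsilon<1$, let $\mu_\varepsilon:[0,\infty)\to[0,1]$ be Hopf's smooth cutoff function (see \cite{A1}), which satisfies
\[
\mu_\varepsilon=1\ \text{ near }0,\qquad\mu_\varepsilon=0\ \text{ on }[\varepsilon,\infty),\qquad|\mu_\varepsilon'(t)|\le\varepsilon/t.
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\emph{The uniform stream.} For $T\ge1$, let $\Bg_T$ have the stream function $\frac\lambda2r^2\chi(\rho/T)$. Then
\begin{equation}\label{gT}
\Bg_T=0\ \text{ in }B_T,\qquad\Bg_T=\lambda\Be_3\ \text{ outside }B_{2T},\qquad|\nabla\Bg_T|\le C/T.
\end{equation}
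In the pipe, the same flux can be carried along the wall. Let $\Bk_R$ have the stream function $\frac\lambda2R^2\mu_\varepsilon(R-r)$. Both $\Bk_R$ and $\Bg_1$ have flux $\pi\lambda R^2$, so $\Bk_R-\Bg_1\in\mcV_R$.

\emph{The sources.} For each $\Gamma_j$ meeting the axis, choose a point $x^j$ of the axis enclosed by $\Gamma_j$. Let $G_R$ solve $-\Delta G_R=\delta_0$ in $Z_R$ with $\partial_rG_R=-1/(4\pi R^2)$ on the wall. Summing over these $j$, put
\[
\Bs=\sum\mcF_j\nabla\frac1{4\pi|x-x^j|},\qquad\Bs_R=\sum\mcF_j\nabla G_R(x-x^j).
\]
Both fields are irrotational, and $\Bs_R\cdot\Bn$ is constant on the wall. Since $\nabla G_R(x)=R^{-2}\nabla G_1(x/R)$, we have $\Bs_R\to\Bs$ in $C^\infty_{loc}(\overline\Omega)$ as $R\to\infty$, and
\begin{equation}\label{sigma}
|\Bs_R|+(1+|x|)|\nabla\Bs_R|\le C(1+|x|)^{-2}\quad\text{in }\Omega_R
\end{equation}
with $C$ independent of $R$.

\emph{The remaining normal data.} By the hypothesis on the fluxes, $a-\Bs\cdot\Bn$ has mean zero on every $\Gamma_j$. So there is a smooth symmetric $f_0$ with $\Delta_{\partial\Omega}f_0=a-\Bs\cdot\Bn$. The field $\Bn\times\nabla_{\partial\Omega}f_0$ is azimuthal, and it extends to a field $rq_a\Be_\theta$ with $q_a\in C^\infty(\R^3)$ symmetric. The normal component of the curl of this field is $\Delta_{\partial\Omega}f_0$. Let $d=\operatorname{dist}(\cdot,K)$, and choose $d_0>0$ such that the layer $\{x\in\overline\Omega:d\le d_0\}$ lies in $B_1$ and $d$ is smooth there. For $\varepsilon<d_0$, let $\Bh$ have the stream function $r^2q_a\mu_\varepsilon(d)$. Then $\Bh$ is supported in $B_1$ and
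\[
\Bh\cdot\Bn=a-\Bs\cdot\Bn\quad\text{on }\partial\Omega.
\]

The convective term enters the energy estimate through
\[
Q(\Bw,\Bg)=\int_{\Omega_R}(\curl\Bw\times\Bw)\cdot\Bg\,dx.
\]
The following lemma is the axisymmetric form of the Hardy type estimate in \cite[Section 3]{SWX}.

\begin{lemma}\label{carrier}
The parameter $\varepsilon$ in $\Bh$ can be chosen independently of $R$, and the one in $\Bk_R$ depending on $R$, so that for all $\Bw\in\mcV_R$,
\[
|Q(\Bw,\Bh)|\le\frac12\|\BD(\Bw)\|_{L^2(\Omega_R)}^2\quad\text{and}\quad|Q(\Bw,\Bk_R)|\le\frac12\|\BD(\Bw)\|_{L^2(\Omega_R)}^2.
\]
\end{lemma}

\begin{proof}
Write $\curl\Bw=\omega\Be_\theta$, so that $\curl\Bw\times\Bw=\omega(w_z\Be_r-w_r\Be_3)$. If $\Bg$ has the stream function $\Psi$, then
\[
(\curl\Bw\times\Bw)\cdot\Bg=-\frac\omega r\,\Bw\cdot\nabla\Psi.
\]
For $\Psi=r^2q_a\mu_\varepsilon(d)$ this vanishes outside $\{d<\varepsilon\}$, and inside that layer
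\[
\frac{|\Bw\cdot\nabla\Psi|}{r}\le C|\Bw|+C\varepsilon\frac{|\Bw\cdot\nabla d|}{d}.
\]
The function $\Bw\cdot\nabla d$ has zero trace on $\partial\Omega$. By the inequalities of H\"older and Hardy and by Lemma \ref{korn},
\[
|Q(\Bw,\Bh)|\le C\|\omega\|_{L^2}\big(\varepsilon^{1/3}\|\Bw\|_{L^6}+\varepsilon\|\Bw\|_{H^1(\Omega\cap B_1)}\big)\le C\varepsilon^{1/3}\|\BD(\Bw)\|_{L^2}^2,
\]
where $C$ does not depend on $R$. Likewise, since $w_r=0$ on the wall,
\[
|Q(\Bw,\Bk_R)|\le C(R)\varepsilon\int_{R-1<r<R}|\omega|\frac{|w_r|}{R-r}\,dx\le C(R)\varepsilon\|\BD(\Bw)\|_{L^2}^2.
\]
It remains to take $\varepsilon$ small in each case.
\end{proof}

From now on $\Bh$ and $\Bk_R$ are fixed as in Lemma \ref{carrier}.

\section{Existence and inviscid limit of the approximate solutions}

The approximate problem is a flow with prescribed flux through the periodic pipe, with no tangential stress on the wall. It contains a parameter $\beta\in[0,1]$ which switches on the sources.

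\begin{definition}
A field
\begin{equation}\label{ansatz}
\Bu=\Bh+\Bg_1+\beta\Bs_R+\Bw,\qquad\Bw\in\mcV_R,
\end{equation}
is a solution of $(P_{R,\beta})$ if \eqref{weak}, with the volume integral taken over $\Omega_R$, holds for all $\Bp\in\mcV_R$.
\end{definition}

Averaging over the symmetry group shows that the test fields need not be symmetric. By the regularity theory for the Stokes system with slip conditions \cite{SS,Bei,AACG}, every solution is smooth in $\overline{\Omega_R}$. It solves \eqref{NS} with a pressure whose gradient is periodic. It satisfies \eqref{BC} with $a$ replaced by $a+(\beta\Bs_R-\Bs)\cdot\Bn$. On the wall, $\Bu\cdot\Bn$ is constant and $[\BD(\Bu)\Bn]_{\rm tan}=0$.

We equip $\mcV_R$ with the inner product
\[
\langle\Bw,\Bp\rangle=\int_{\Omega_R}2\BD(\Bw):\BD(\Bp)\,dx+\int_{\partial\Omega}\alpha\Bw\cdot\Bp\,dS.
\]
For a smooth symmetric field $\Bg$, define $\mcT_{\Bg}:\mcV_R\to\mcV_R$ by
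\[
\langle\mcT_{\Bg}\Bw,\Bp\rangle=\int_{\partial\Omega}(\Bb-\alpha\Bg)\cdot\Bp\,dS-\int_{\Omega_R}2\BD(\Bg):\BD(\Bp)+(\curl\Bu\times\Bu)\cdot\Bp\,dx,
\]
where $\Bu=\Bg+\Bw$. Then \eqref{weak} means $\Bw=\mcT_{\Bg}\Bw$. The algebraic identity
\[
(\curl\Bu\times\Bu)\cdot\Bw=(\curl\Bg\times\Bg)\cdot\Bw-(\curl\Bw\times\Bw)\cdot\Bg
\]
and Lemma \ref{korn} give
\begin{equation}\label{energy}
\langle\mcT_{\Bg}\Bw,\Bw\rangle\le Q(\Bw,\Bg)+C\mathcal N(\Bg)\|\BD(\Bw)\|_{L^2},
\end{equation}
where $C$ is independent of $R$ and
\[
\mathcal N(\Bg)=\|\BD(\Bg)\|_{L^2(\Omega_R)}+\|\curl\Bg\times\Bg\|_{L^{6/5}(\Omega_R)}+\|\Bb-\alpha\Bg\|_{L^2(\partial\Omega)}.
\]

\begin{pro}\label{approx}
The problem $(P_{R,0})$ has a solution. If the solutions of $(P_{R,\beta})$, $0\le\beta\le1$, form a bounded set in $H^1(\Omega_R)$, then $(P_{R,1})$ has a solution as well.
\end{pro}

\begin{proof}
Let $\mcT_\beta=\mcT_{\Bg}$ with $\Bg=\Bh+\Bk_R+\beta\Bs_R$. Since $\Bk_R-\Bg_1\in\mcV_R$, the solutions of $(P_{R,\beta})$ correspond to the fixed points of $\mcT_\beta$. Weak convergence of $\Bu$ in $H^1$ implies weak convergence of $\curl\Bu\times\Bu$ in $L^{3/2}$, and this space embeds compactly in the dual of $H^1$. Hence $(\beta,\Bw)\mapsto\mcT_\beta\Bw$ is continuous and compact.

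If $\Bw=s\mcT_0\Bw$ with $s\in[0,1]$, then \eqref{energy} and Lemma \ref{carrier} give
\[
2\|\BD(\Bw)\|_{L^2}^2\le\|\BD(\Bw)\|_{L^2}^2+C(R)\|\BD(\Bw)\|_{L^2}.
\]
So the Leray-Schauder degree of $I-\mcT_0$ on large balls is one. Both assertions follow, the second by homotopy invariance.
\end{proof}

The bound just obtained depends on $R$. What we need is the following.

\begin{pro}\label{uniform}
There are constants $R_0$ and $C$ such that for all $R\ge R_0$ and $\beta\in[0,1]$, every solution \eqref{ansatz} of $(P_{R,\beta})$ satisfies $\|\BD(\Bw)\|_{L^2(\Omega_R)}\le C$.
\end{pro}

The proof is completed in Section 6. Until then, we suppose that the proposition is false. Thus there are $R_k\to\infty$, $\beta_k\to\beta$, and solutions $\Bu_k$ of $(P_{R_k,\beta_k})$ such that
\[
\nu_k:=\|\BD(\Bw_k)\|_{L^2(\Omega_{R_k})}^{-1}\to0.
\]
Put
\[
\widehat\Bw_k=\nu_k\Bw_k,\qquad\Bv_k=\nu_k(\Bu_k-\beta_k\Bs_{R_k})=\widehat\Bw_k+\nu_k(\Bh+\Bg_1).
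\]
Constants below do not depend on $k$, and we pass to subsequences without relabeling. By Lemma \ref{korn},
\begin{equation}\label{bounds}
\|\widehat\Bw_k\|_{L^6}+\|\nabla\widehat\Bw_k\|_{L^2}+\|\nabla\Bv_k\|_{L^2}\le C,\qquad|\Bv_k-\widehat\Bw_k|\le C\nu_k.
\end{equation}
The field $\Bv_k$ has no flux through any $\Gamma_j$. Let $\psi_k$, $q_k$, $\eta_k$ be associated with it by \eqref{stream} and \eqref{eta}. Since $\Bs_{R_k}$ is irrotational, the vorticity equation for $\Bu_k$ reads
\begin{equation}\label{vort}
\Bv_k\cdot\nabla\eta_k=\nu_k(\Delta\eta_k+\Bd_k\cdot\nabla\eta_k),\qquad\Bd_k=\frac2r\Be_r-\beta_k\Bs_{R_k}.
\end{equation}

\begin{lemma}\label{sup}
The functions $\eta_k$ vanish on the wall and are uniformly bounded in $\Omega_{R_k}$. The functions $q_k$ are bounded in $W^{2,6}$ on every bounded part of $\widehat\Omega$. Moreover,
\begin{equation}\label{axis}
|\psi_k|\le Cr^{2/3}\quad\text{in }\Omega_{R_k}\cap\{r\le1\}.
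\end{equation}
\end{lemma}

\begin{proof}
Let $\Bt$ be the unit meridian tangent of the boundary, and write $\partial_{\Bt}\Bn=\kappa\Bt$. For a symmetric field $\Bu$, we have $\Bn\cdot\partial_{\Bt}\Bu=\partial_{\Bt}(\Bu\cdot\Bn)-\kappa\Bu\cdot\Bt$, and therefore
\[
|\curl\Bu|=|\Bt\cdot\partial_{\Bn}\Bu-\Bn\cdot\partial_{\Bt}\Bu|=|2\Bt\cdot\BD(\Bu)\Bn-2\partial_{\Bt}(\Bu\cdot\Bn)+2\kappa\Bu\cdot\Bt|.
\]
Apply this to $\Bu_k$. On the wall all three terms vanish, so $\eta_k=0$ there. On $\partial\Omega$, the functions $\Bb\cdot\Bt$, $\partial_{\Bt}(\Bu_k\cdot\Bn)$, $\Bs_{R_k}\cdot\Bt$, and $\Be_3\cdot\Bt$ are uniformly Lipschitz along the meridians and vanish at the poles. Hence they are $O(r)$. By \eqref{stream}, it follows that $|\Bv_k\cdot\Bt|\le Cr(|q_k|+|\nabla q_k|)$, and the slip condition gives
\[
|\eta_k|\le C(1+|q_k|+|\nabla q_k|)\quad\text{on }\partial\Omega.
\]
In the five-dimensional variables, \eqref{vort} is an elliptic equation with bounded drift and no term of order zero, and the axis consists of interior points. Write $\widehat\Omega(T)=\widehat\Omega\cap\{|(y,z)|<T\}$. The maximum principle gives
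\begin{equation}\label{max}
M_k:=\|\eta_k\|_{L^\infty(\Omega_{R_k})}\le C\big(1+\|q_k\|_{W^{1,\infty}(\widehat\Omega(2))}\big).
\end{equation}

Fix $T\ge2$. Since $|\nabla\psi_k|=r|\Bv_k|$ and $\psi_k=0$ on the axis, $\psi_k$ is bounded in $W^{1,6}(\Pi\cap\{\rho<T+1\})$ by \eqref{bounds}. It is therefore uniformly bounded on this set, and $q_k$ is bounded in $L^1(\widehat\Omega(T+1))$. The field $\Bv_k-\nu_k\Bh$ is tangent to $\Gamma_j$, so
\[
q_k=\nu_kq_a+c_{jk}r^{-2}\quad\text{on }\Gamma_j.
\]
The constants $c_{jk}$ are bounded, and they vanish when $\Gamma_j$ meets the axis. Thus the Dirichlet data of $q_k$ are bounded in $C^2$. The local $L^p$ estimates for the Laplacian \cite[Chapter 9]{GT} give
\begin{equation}\label{W2}
\|q_k\|_{W^{2,6}(\widehat\Omega(T))}\le C(T)(1+M_k).
\end{equation}
In dimension five, $W^{2,6}$ embeds compactly in $C^1$. Hence for every $\delta>0$,
\[
\|q_k\|_{W^{1,\infty}(\widehat\Omega(2))}\le\delta\|q_k\|_{W^{2,6}(\widehat\Omega(2))}+C(\delta)\|q_k\|_{L^1(\widehat\Omega(2))}.
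\]
For small $\delta$, this inequality and \eqref{max}-\eqref{W2} bound $M_k$, and then $q_k$.

In $B_2$, the estimate \eqref{axis} follows from the bound on $q_k$. The rest of $\{r\le1\}$ is covered by unit squares of $\Pi$ adjacent to the axis. On each of them $\nabla\psi_k$ is bounded in $L^6(dr\,dz)$, so Morrey's inequality gives \eqref{axis}.
\end{proof}

We can now pass to the limit. Along a subsequence, $q_k\to q$ in $C^1_{loc}(\overline\Omega)$, both $\Bv_k$ and $\widehat\Bw_k$ converge to a field $\Bv$ locally uniformly and weakly in $H^1_{loc}(\overline\Omega)$, and $\eta_k\to\eta$ weakly-$*$. The limits and $\psi=r^2q$ satisfy \eqref{stream}, \eqref{eta}, and
\begin{equation}\label{class}
\Bv\in L^6(\Omega),\qquad\nabla\Bv\in L^2(\Omega),\qquad\eta\in L^\infty(\Omega),\qquad\psi\in C^1(\overline\Pi)\cap W^{2,6}_{loc}(\Pi).
\end{equation}
Moreover, $\psi$ is constant on each component of $\partial\Pi$. Multiplying \eqref{weak} by $\nu_k^2$ and letting $k\to\infty$, we see that $\curl\Bv\times\Bv$ is a gradient. So $\Bv$ solves the Euler system
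\begin{equation}\label{euler}
\nabla\Phi=-\curl\Bv\times\Bv=-\eta\nabla\psi\quad\text{in }\Omega.
\end{equation}
The Bernoulli function $\Phi$ is symmetric and locally Lipschitz in $\overline\Omega$. Since $\nabla\Phi\in L^{3/2}(\Omega)$, the Sobolev inequality allows us to normalize it so that $\Phi\in L^3(\Omega)$.

The viscous equation gives one more estimate, which holds on sets made of streamlines.

\begin{lemma}\label{H1}
Let $\xi_k$ be smooth functions on $\overline{\Omega_{R_k}}$ which vanish on $\partial\Omega$ and in $\{r<r_0\}$ for a fixed $r_0>0$. Suppose that
\[
\Bv_k\cdot\nabla\xi_k=0,\qquad|\xi_k|\le C,\qquad|\nabla\xi_k|\le C|\nabla\psi_k|.
\]
Then $\xi_k\nabla\eta_k$ is bounded in $L^2(\Omega_{R_k})$.
\end{lemma}

\begin{proof}
Multiply \eqref{vort} by $\xi_k^2\eta_k$, which vanishes on the whole boundary. The left side integrates to zero, so
\[
\int\xi_k^2|\nabla\eta_k|^2\,dx=\int\xi_k\eta_k(\xi_k\Bd_k-2\nabla\xi_k)\cdot\nabla\eta_k\,dx.
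\]
The field $\Bd_k$ is bounded in $\{r\ge r_0\}$, and $|\nabla\psi_k|=r|\Bv_k|$. Also $r\eta_k$ is bounded in $L^2$ and $\eta_k$ in $L^\infty$. Therefore
\[
\int\xi_k^2|\nabla\eta_k|^2\,dx\le C\int r^2\eta_k^2(1+|\widehat\Bw_k|^2)\,dx\le C+C\int_{\{|\widehat\Bw_k|>1\}}r^2|\widehat\Bw_k|^2\,dx.
\]
The part of the last integral in $\{r<1\}$ is at most $\|\widehat\Bw_k\|_{L^6}^6$. Divide the rest of the meridian section into unit squares $P=(i,i+1)\times(j,j+1)$ with $i\ge1$. Let $P^*$ be the solid ring generated by $P$, and put $e_P=\|\widehat\Bw_k\|_{L^6(P^*)}+\|\nabla\widehat\Bw_k\|_{L^2(P^*)}$. The two-dimensional Sobolev inequality gives
\[
\|\widehat\Bw_k\|_{L^{18}(P)}\le C\|\widehat\Bw_k\|_{H^1(P)}\le Ci^{-1/6}e_P,
\qquad\text{so}\qquad
\int_{P^*}r^2|\widehat\Bw_k|^{18}\,dx\le Ce_P^{18}.
\]
Finally, $\sum_Pe_P^{18}\le C$ by \eqref{bounds}.
\end{proof}

\section{Far field behavior of the limit flow}

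We first show that the Bernoulli function vanishes along any streamline which reaches infinity.

\begin{lemma}\label{infinity}
If $\Phi$ is constant on an unbounded connected subset of $\overline\Pi$, then this constant is zero.
\end{lemma}

\begin{proof}
Fix $t>0$ and let $\Phi_t=(|\Phi|-t)^+$. The set $A=\{x\in\Omega:|\Phi|>t\}$ has finite volume. By \eqref{class} and \eqref{euler},
\[
\int_\Pi|\nabla\Phi_t|\,dr\,dz\le C\int_A|\Bv|\,dx<\infty.
\]
Hence there are arbitrarily large half circles in $\Pi$, centered at the origin, which are not contained in $A$ and on which $\int|\nabla\Phi_t|\,ds<t$. On their closures we have $|\Phi|<2t$. The given set meets all large closed half circles, and $t$ is arbitrary.
\end{proof}

The next proposition expresses the fact that $\Bv$ is a limit of viscous flows.

\begin{pro}\label{structure}
There are constants $M\ge0$ and $\rho_0\ge2$ such that
\begin{equation}\label{gamma}
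|\Phi+\eta\psi|\le M|\eta|\quad\text{a.e. in }\{|x|>\rho_0\}.
\end{equation}
\end{pro}

\begin{proof}
The argument has five steps. We use repeatedly that the gradient of a Sobolev function vanishes a.e. on each of its level sets. In particular, $\eta=0$ a.e. on $\{\nabla\psi=0\}$.

\emph{Step 1. The exceptional set.} The set $\Lambda=\psi(\partial\Pi)$ is finite and contains $0$. Let $X=\psi^{-1}(\Lambda)\subset\overline\Pi$. Let $S$ be the union of those components of $X$ which are unbounded or meet $\partial\Pi$. Then $\partial\Pi\subset S$. By Lemma \ref{level}(ii), any other component of $X$ has an open neighborhood $E\Subset\Pi$ with $\partial E\cap X=\emptyset$, and such an $E$ is disjoint from $S$. Hence $S$ is closed. Since $\partial\Pi$ has finitely many components, $S$ has finitely many bounded components. Choose $\rho_0\ge2$ so that they lie in $\{\rho<\rho_0\}$, and let $M=\max_{c\in\Lambda}|c|$.

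\emph{Step 2. The sequence $\eta_k$ is bounded in $H^1_{loc}(\Pi\setminus S)$.} Let $x_0\in\Pi\setminus S$ and $c=\psi(x_0)$. We choose $f\in C_c^\infty(\R)$ with $f=1$ near $c$, as follows.

If $c\notin\Lambda$, take $\operatorname{supp}f$ disjoint from $\Lambda$ and put $\xi_k=f(\psi_k)$. For large $k$ this function vanishes on $\partial\Omega$. By \eqref{axis}, it also vanishes in a fixed cylinder around the axis.

If $c\in\Lambda$, let $E\ni x_0$ be as in Step 1. Take $\operatorname{supp}f$ disjoint from $\psi(\partial E)$ and put $\xi_k=f(\psi_k)1_E$. This function is smooth for large $k$.

In both cases Lemma \ref{H1} applies, and $\xi_k=1$ in a fixed neighborhood of $x_0$. Consequently $\eta_k\rightharpoonup\eta$ in $H^1_{loc}(\Pi\setminus S)$.

\emph{Step 3. The function $\eta$ is locally constant in $\Pi\setminus S$.} By \eqref{euler}, $\eta=0$ a.e. on $\{\Phi=0\}\cup\{\nabla\psi=0\}$. So $\nabla\eta=0$ a.e. on this part of $\Pi\setminus S$. By Lemma \ref{level}(i), for almost every remaining point $x_0$, the number $c=\psi(x_0)$ is a regular value which is not in $\Lambda$. It suffices to show that $\eta$ is constant near such a point.

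The component $\ell$ of $\{\psi=c\}$ through $x_0$ is a $C^1$ curve without endpoints, closed as a subset of $\R^2$. Using $\psi$ as a local coordinate in \eqref{euler}, we see that $\Phi$ is constant on $\ell$. This constant is not zero, so $\ell$ is bounded by Lemma \ref{infinity}. Thus $\ell$ is a Jordan curve. It has a neighborhood $E\Subset\Pi\setminus S$ which is $C^1$-diffeomorphic to $\ell\times I$, where $I$ is an interval and $\psi$ is the second coordinate. By \eqref{euler}, $\Phi$ is a Lipschitz function of $\psi$ in $E$. Hence $\eta=F(\psi)$ in $E$, and $F\in H^1_{loc}(I)$ by Step 2.

Let $f\in C_c^\infty(I)$, and let $E^*$ be the solid generated by $E$. For large $k$, the field $f(\psi_k)1_{E^*}\Bv_k$ is smooth, solenoidal, and compactly supported. Test the equation for $\Bu_k$ with it. We have $(\curl\Bu_k\times\Bv_k)\cdot\Bv_k=0$ and
\[
\Bv_k\cdot\curl(r\eta_k\Be_\theta)=\nabla\psi_k\cdot\nabla\eta_k+\frac2r\eta_k\partial_r\psi_k.
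\]
Together with the last formula in \eqref{eta}, this gives
\[
\int_{E^*}f(\psi_k)(\nabla\eta_k+\eta_k\Bd_k)\cdot\nabla\psi_k\,dx=0.
\]
Let $k\to\infty$ and use the coarea formula. With $\Bd=\frac2r\Be_r-\beta\Bs$ and $\Sigma_s=E^*\cap\{\psi=s\}$, we find
\[
\int_If(s)\Big(F'(s)\int_{\Sigma_s}|\nabla\psi|\,dS+F(s)\int_{\Sigma_s}\Bd\cdot\frac{\nabla\psi}{|\nabla\psi|}\,dS\Big)ds=0.
\]
The surface $\Sigma_s$ bounds a solid torus disjoint from the axis, and $\Bd$ is smooth and solenoidal in $\R^3$ off the axis. So the second surface integral is zero. It follows that $F'=0$.

\emph{Step 4. The function $\Phi$ is constant on each component of $S$.} On such a component, $\psi$ equals some $c\in\Lambda$. Choose $\delta>0$ such that $(c-\delta,c+\delta)\cap\Lambda=\{c\}$, and let $O=\{x\in\overline\Pi:|\psi-c|<\delta\}$. By Step 3, the bounded function $\eta$ is locally constant in $O\cap\{\psi\ne c\}$. Hence $\eta(\psi-c)$, defined as zero where $\psi=c$, is continuous in $O$. In $O\cap\Pi$ it is the uniform limit, as $\varepsilon\to0$, of the locally Lipschitz functions
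\[
\eta\operatorname{sign}(\psi-c)\,(|\psi-c|-\varepsilon)^+,
\]
whose gradients are $\eta1_{\{|\psi-c|>\varepsilon\}}\nabla\psi$. Its gradient is therefore $\eta\nabla\psi$. By \eqref{euler}, $\Phi+\eta(\psi-c)$ is locally constant in $O\cap\Pi$. Since $\Pi$ is Lipschitz, it is locally constant in $O$, and the claim follows.

By Lemma \ref{infinity}, $\Phi=0$ on the unbounded components of $S$. In particular,
\begin{equation}\label{onGamma}
\Phi\text{ is constant on each }\Gamma_j,\quad\text{and}\quad\Phi=0\text{ on }\Gamma_j\text{ if }\Gamma_j\text{ meets the axis}.
\end{equation}

\emph{Step 5. Conclusion.} On $S\cap\{\rho>\rho_0\}$ we have $\Phi=0$, and $\eta=0$ a.e., so \eqref{gamma} holds there. Let $x\in\Pi\setminus S$ with $|x|>\rho_0$. By Step 3 and \eqref{euler}, both $\eta$ and $\Phi+\eta\psi$ are constant in the component of $\Pi\setminus S$ containing $x$. Move from $x$ toward the axis along the circle of radius $|x|$, and let $x'$ be the first point of $S$ which is met. Then $\Phi(x')=0$ and $\psi(x')\in\Lambda$. By continuity,
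\[
\Phi(x)+\eta(x)\psi(x)=\eta(x)\psi(x'),
\]
which gives \eqref{gamma}.
\end{proof}

We now deduce a decay rate which is much better than the one given by $\Bv\in L^6$.

\begin{pro}\label{decay}
The limit flow satisfies
\[
\int_{|x|>1}\frac{|\Bv|^2}{|x|}\,dx<\infty.
\]
\end{pro}

\begin{proof}
\emph{Step 1. The error term.} Put $\gamma=\Phi+\eta\psi$. For $T\ge2$, split the shell $A_T=\{T<|x|<2T\}$ at $r=1/T$. Then
\[
\int_{A_T}|\eta|\,dx\le\frac CT\|\eta\|_{L^\infty}+\|r\eta\|_{L^2}\Big(\int_{A_T\cap\{r>1/T\}}\frac{dx}{r^2}\Big)^{1/2}\le C(T\log T)^{1/2}.
\]
Summing over dyadic shells and using \eqref{gamma}, we get
\begin{equation}\label{error}
\int_{|x|>\rho_0}\frac{|\gamma|}{|x|}\,dx<\infty.
\end{equation}

\emph{Step 2. A weighted identity.} Let $\zeta=\zeta(\rho)$ belong to $C_c^\infty(1,\infty)$, and put $m=3\zeta+\rho\zeta'$. The system \eqref{euler} says that the tensor $\Bv\otimes\Bv+(\Phi-\frac12|\Bv|^2)I$ is divergence free. Testing with $\zeta x$ gives
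\begin{equation}\label{virial}
\int m\Phi+\Big(\zeta-\frac m2\Big)|\Bv|^2+\rho\zeta'v_\rho^2\,dx=0.
\end{equation}
On the other hand, $\eta\psi=\curl\Bv\cdot rq\Be_\theta$, so
\[
\int m\eta\psi\,dx=\int\frac{\nabla\psi\cdot\nabla(m\psi)}{r^2}\,dx=\int m|\Bv|^2+\frac{m'}{2}\frac{\partial_\rho(\psi^2)}{r^2}\,dx.
\]
If $\vartheta$ is the polar angle, then $r^{-2}dx=(\sin\vartheta)^{-1}d\rho\,d\vartheta\,d\theta$. An integration by parts in $\rho$ therefore yields
\begin{equation}\label{second}
\int m\eta\psi\,dx=\int m|\Bv|^2-\frac{m''}2\frac{\psi^2}{r^2}\,dx.
\end{equation}
Insert $\Phi=\gamma-\eta\psi$ in \eqref{virial} and use \eqref{second}. We obtain
\begin{equation}\label{identity}
\int\Big(\frac32m-\zeta\Big)|\Bv|^2-\rho\zeta'v_\rho^2-\frac{m''}2\frac{\psi^2}{r^2}\,dx=\int m\gamma\,dx.
\end{equation}
Denote by $\mathcal E[\zeta](\rho)$ the integral over $\partial B_\rho$ of the integrand on the left.

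\emph{Step 3. Choice of the weight.} For $L\ge1$ let
\[
\zeta_L=\frac1\rho-\frac1{L+\rho},\qquad t=\frac\rho{L+\rho}\in(0,1).
\]
Then $\rho\zeta_L=1-t$ and $\rho\zeta_L'=-(1+t)\zeta_L$. The corresponding function $m$ is
\[
m_L=(2-t)\zeta_L=\frac2\rho-\frac2{L+\rho}-\frac L{(L+\rho)^2}.
\]
Differentiating twice gives $\rho^3m_L''=4-4t^3-6t^3(1-t)$, that is,
\[
\rho^2m_L''=(4+4t+4t^2-6t^3)\zeta_L>0.
\]
By Lemma \ref{sphere},
\[
\mathcal E[\zeta_L](\rho)\ge\zeta_L\int_{\partial B_\rho}\Big(2-\frac32t\Big)|\Bv|^2+\Big[(1+t)-\Big(1+t+t^2-\frac32t^3\Big)\Big]v_\rho^2\,dS.
\]
Since $2-\frac32t\ge\frac12$ and $t^2-\frac32t^3\le t(1-t)\le\frac14$, it follows that
\begin{equation}\label{positive}
\mathcal E[\zeta_L](\rho)\ge\frac14\zeta_L\int_{\partial B_\rho}|\Bv|^2\,dS.
\end{equation}

\emph{Step 4. Removal of the cutoffs.} For $T>2\rho_0$, apply \eqref{identity} with
\[
\zeta=\chi(\rho/\rho_0)\,(1-\chi(\rho/T))\,\zeta_L.
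\]
We have $|\zeta^{(i)}|\le C\rho^{-i}\zeta_L$ for $i\le3$, with $C$ independent of $L$ and $T$, and $\zeta_L\le\min\{\rho^{-1},L\rho^{-2}\}$. By \eqref{error}, the right side of \eqref{identity} is bounded independently of $L$ and $T$. On the two shells where the cutoffs vary, Lemma \ref{sphere} gives $|\mathcal E[\zeta]|\le C\zeta_L\int_{\partial B_\rho}|\Bv|^2\,dS$. So the contribution of the inner shell is bounded independently of $L$ and $T$, and that of the outer shell is at most
\[
CLT^{-2}\int_{A_T}|\Bv|^2\,dx\le CL\|\Bv\|_{L^6(A_T)}^2.
\]
This tends to zero as $T\to\infty$ with $L$ fixed. By \eqref{positive},
\[
\int_{|x|>2\rho_0}\zeta_L|\Bv|^2\,dx\le C
\]
with $C$ independent of $L$. As $L\to\infty$, $\zeta_L$ increases to $1/\rho$, and the proposition follows.
\end{proof}

\section{Existence of solutions}

It remains to move the transition to the uniform stream out to infinity.

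\begin{proof}[Proof of Proposition \ref{uniform}]
We continue with the sequence of Section 4, and apply \eqref{energy} with $\Bg=\Bh+\Bg_1+\beta_k\Bs_{R_k}$. The curl of this field is supported in $\overline{B_2}$. Together with \eqref{sigma}, this shows that $\mathcal N(\Bg)$ is bounded independently of $k$. Both $\Bw_k$ and $\Bg_1$ are solenoidal and tangent to $\partial\Omega_{R_k}$, so
\[
Q(\Bw_k,\Bg_1)=-\int_{\Omega\cap B_2}(\Bw_k\cdot\nabla\Bg_1)\cdot\Bw_k\,dx.
\]
Use Lemma \ref{carrier} for $Q(\Bw_k,\Bh)$ and multiply by $\nu_k^2$. This gives
\[
\frac32\le-\int_{\Omega\cap B_2}(\widehat\Bw_k\cdot\nabla\Bg_1)\cdot\widehat\Bw_k\,dx+\beta_kQ(\widehat\Bw_k,\Bs_{R_k})+C\nu_k.
\]
By \eqref{sigma} and \eqref{bounds}, the part of $Q(\widehat\Bw_k,\Bs_{R_k})$ outside $B_T$ is at most $C\|\Bs_{R_k}\|_{L^3(\Omega_{R_k}\setminus B_T)}\le C/T$. We may therefore let $k\to\infty$. By \eqref{euler},
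\begin{equation}\label{limit}
\frac32\le-\int_\Omega(\Bv\cdot\nabla\Bg_1)\cdot\Bv\,dx-\beta\int_\Omega\nabla\Phi\cdot\Bs\,dx.
\end{equation}

We show that both integrals vanish. Since $\Phi\in L^3$ and $\Bs=O(|x|^{-2})$, integration by parts produces no term at infinity, and
\[
\int_\Omega\nabla\Phi\cdot\Bs\,dx=\sum_{j=1}^N\mcF_j\,\Phi|_{\Gamma_j}=0
\]
by \eqref{onGamma} and the hypothesis on the fluxes. Next, $\Bg_1-\Bg_T$ is solenoidal with compact support in $\Omega$, and $\Bv\cdot\nabla\Bv$ is a gradient. Hence, by \eqref{gT},
\[
\Big|\int_\Omega(\Bv\cdot\nabla\Bg_1)\cdot\Bv\,dx\Big|=\Big|\int_\Omega(\Bv\cdot\nabla\Bg_T)\cdot\Bv\,dx\Big|\le\frac CT\int_{T<|x|<2T}|\Bv|^2\,dx.
\]
The right side tends to zero as $T\to\infty$ by Proposition \ref{decay}. This contradicts \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{approx} and \ref{uniform}, the problem $(P_{R,1})$ has a solution $\Bh+\Bg_1+\Bs_R+\Bw_R$ for every integer $R\ge R_0$. By Lemma \ref{korn}, $\|\Bw_R\|_{L^6}+\|\nabla\Bw_R\|_{L^2}\le C$. A subsequence of $\Bw_R$ converges weakly in $H^1_{loc}(\overline\Omega)$ and strongly in $L^4_{loc}(\overline\Omega)$. The limit $\Bw$ is symmetric, solenoidal, and tangent to $\partial\Omega$, with $\Bw\in L^6(\Omega)$ and $\nabla\Bw\in L^2(\Omega)$. Put
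\[
\Bu=\Bh+\Bg_1+\Bs+\Bw.
\]
Then $\Bu\cdot\Bn=a$ on $\partial\Omega$, $\nabla\Bu\in L^2(\Omega)$, and $\Bu-\lambda\Be_3\in L^6(\Omega)$. Every solenoidal $\Bp\in C_c^\infty(\overline\Omega)$ tangent to $\partial\Omega$ is an admissible test field for $(P_{R,1})$ when $R$ is large. Passing to the limit gives \eqref{weak}, so $\Bu$ is a weak solution. The local regularity theory \cite{SS,Bei,AACG} shows that $\Bu$ and its pressure are smooth in $\overline\Omega$. Finally, the $H^1$ norm of $\Bu-\lambda\Be_3$ on a unit ball tends to zero as the center tends to infinity. The interior estimates for the Stokes system \cite{Ga} then give \eqref{far} uniformly.
\end{proof}

\end{document}
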